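\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Fa}{\mathcal{F}}
\newcommand{\Ga}{\mathcal{G}}
\newcommand{\Pa}{\mathcal{P}}
\newcommand{\Na}{\mathcal{N}}
\newcommand{\e}{\epsilon}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}

\begin{document}

\title{A Necessary and Sufficient Condition for Functional Moderate Deviations of Mean Field Particle Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the bounded classes of functions, and the speeds, for which the empirical process of a discrete generation mean field particle model satisfies a moderate deviation principle in the uniform topology. Under the regularity condition used by Del Moral, Hu and Wu for finite dimensional marginals, the principle holds if and only if it holds for an independent sample from the limiting measure. No entropy condition is required, nor any compatibility between the class and the dynamics. We also prove a non asymptotic two-sided comparison between the expected suprema of the two empirical processes. The proofs rest on a total variation estimate for second order remainder measures and on a decomposition of the first order operators into a positive part and a negligible part.
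\end{abstract}

\section{Introduction}

\subsection{Mean field particle models}

Consider measurable spaces $E_n$, $n\geq0$, and write $\Pa(E_n)$ for the set of probability measures on $E_n$. We are given $\eta_0\in\Pa(E_0)$ and Markov kernels $K_{n,\eta}(x,dy)$ from $E_{n-1}$ into $E_n$, measurable in $(\eta,x)\in\Pa(E_{n-1})\times E_{n-1}$. They define the nonlinear flow
\[
\eta_n=\Phi_n(\eta_{n-1}),\qquad \Phi_n(\eta):=\eta K_{n,\eta}.
\]
The associated particle model is a Markov chain $\xi_n=(\xi_n^i)_{1\leq i\leq N}$. The variables $\xi_0^i$ are independent with law $\eta_0$. Given the past, the variables $\xi_n^i$ are independent with laws $K_{n,\eta^N_{n-1}}(\xi^i_{n-1},\cdot)$, where $\eta_n^N:=\frac1N\sum_i\delta_{\xi_n^i}$. We compare the two random fields
\[
W_n^N:=\sqrt N\,(\eta_n^N-\eta_n)
\qquad\mbox{and}\qquad
\overline W{}_n^N:=\frac1{\sqrt N}\sum_{i=1}^N(\delta_{Z_i}-\eta_n),
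\]
where the $Z_i$ are independent with law $\eta_n$.

The standard example is the Feynman-Kac flow
\begin{equation}\label{fk}
\Phi_{n+1}(\eta)(f)=\eta(G_nM_{n+1}f)/\eta(G_n),
\end{equation}
with Markov kernels $M_{n+1}$ and potentials $G_n$ bounded away from $0$ and $\infty$. Its particle models include particle filters and genealogical tree algorithms \cite{fk}. Gaussian McKean-Vlasov models and McKean models of gases are described in \cite{dr}.

For independent samples, moderate deviations in the uniform norm are well understood since the work of Ledoux \cite{ledoux} and Wu \cite{wu}. For a bounded class $\Fa$, the principle holds with speed $\alpha(N)$ exactly when $\Fa$ is totally bounded in $\LL_2(\eta_n)$ and $\sup_{f\in\Fa}|\overline W{}_n^N(f)|/\sqrt{\alpha(N)}$ tends to $0$ in probability.

For interacting samples, the results we know of give sufficient conditions. Douc, Guillin and Najim \cite{dgn} treat particle filters and finitely many, possibly unbounded, test functions. Budhiraja and Wu \cite{bw} treat diffusions and jump processes in continuous time. The closest work is that of Del Moral, Hu and Wu \cite{dhw}. They prove the finite dimensional principle under a regularity condition (H1) taken from \cite{dr}. Their functional principle \cite[Theorem 2.8]{dhw} uses two more hypotheses. The first, (A1), is the finiteness of the uniform entropy integral of $\Fa$. The second, (A2), asks that the increments of $\Phi_n$ over $\Fa$ be dominated by those of its argument over another class of comparable entropy. Uniform entropy also underlies the Donsker theorem of \cite{dl} and the concentration inequalities for particle empirical processes in \cite{dhw2}. Estimates in the Kolmogorov norm over long time horizons, for Feynman-Kac models, appear in \cite{dg}.

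We show that under (H1) alone the criterion for the particle model is the criterion for independent samples. Thus (A2) can be dropped, and (A1) can be replaced by a condition that is necessary as well as sufficient, at every speed. When $K_{n,\eta}(x,\cdot)=\eta$ the particle model is an iterated bootstrap, and the result is a relative of the Gin\'e-Zinn characterization of the bootstrap central limit theorem \cite{gz90}.

The difficulty is that (H1) controls the second order remainder for one test function at a time. We prove that it nevertheless forces the remainder at an empirical measure to be of order $N^{-1/2}$ in total variation. Since $\Phi_n$ takes positive values, this estimate in turn forces its derivative to be close to a positive operator.

\subsection{Outline of the paper}

Section \ref{s2} states the hypothesis and the results. Section \ref{s3} contains the total variation estimate, and Section \ref{s4} the decomposition of the first order operators. The comparison with independent samples is proved in Section \ref{s5} and the moderate deviation principle in Section \ref{s6}. Three lemmas on Rademacher averages are proved in the Appendix.

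\subsection{Some notation}

We write $\|f\|$ and ${\rm osc}(f)$ for the uniform norm and the oscillation of a function. For a finite signed measure $\nu=\nu_+-\nu_-$ we set $|\nu|=\nu_++\nu_-$, $\|\nu\|_1=|\nu|(1)$ and $\|\nu\|_\Fa=\sup_{f\in\Fa}|\nu(f)|$. In identities between measures, $O(\cdot)$ refers to $\|\cdot\|_1$. For a signed kernel $L$, we denote by $L(x)$ the measure $L(x,\cdot)$ and by $Lf$ and $\nu L$ the usual actions, and we put $L\Fa=\{Lf:f\in\Fa\}$. We set $\Phi_{p,n}=\Phi_n\circ\dots\circ\Phi_{p+1}$, with $\Phi_{n,n}$ the identity. A \emph{dyadic} number is one of $1,2,4,\dots$. The $\e_i$ are independent uniform signs, independent of all other variables.

A \emph{class} is a set of measurable functions bounded by $1$ that is separable in the following sense: each of its members is the pointwise limit of a sequence taken from a fixed countable subset.

\section{Description of the main results}\label{s2}

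\subsection{Regularity conditions}

A mapping $\Phi:\Pa(E)\to\Pa(E')$ belongs to $\Upsilon(E,E')$, with constant $\kappa$, if there are bounded signed kernels $D_\eta=D_\eta\Phi$ such that
\begin{equation}\label{exp}
\Phi(\mu)-\Phi(\eta)=(\mu-\eta)D_\eta+R(\mu,\eta)
\end{equation}
and the remainder has the following property. For each $\eta$ and each bounded $f$ there is a positive measure $\Gamma_{\eta,f}$ on pairs $(g_1,g_2)$ of bounded functions such that, for all $\mu$,
\begin{equation}\label{rem}
|R(\mu,\eta)(f)|\leq\int|(\mu-\eta)(g_1)\,(\mu-\eta)(g_2)|\,d\Gamma_{\eta,f},
\qquad
\int{\rm osc}(g_1)\,{\rm osc}(g_2)\,d\Gamma_{\eta,f}\leq\kappa\,{\rm osc}(f).
\end{equation}
Subtracting one measure from all the rows of $D_\eta$ does not affect (\ref{exp}), so we always take $\eta D_\eta=0$. Our only hypothesis on the model is the standing hypothesis of \cite{dhw}.

\begin{description}
\item[(H1)] For each $n\geq1$ there is $\kappa<\infty$ such that $\Phi_n\in\Upsilon(E_{n-1},E_n)$ with constant $\kappa$, and there are positive measures $T_{\eta,f}$ on bounded functions with
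\[
\|(K_{n,\mu}-K_{n,\eta})f\|\leq\int|(\mu-\eta)(h)|\,T_{\eta,f}(dh),
\qquad\int{\rm osc}(h)\,T_{\eta,f}(dh)\leq\kappa\,{\rm osc}(f).
\]
\end{description}

Under (H1) one has $\Phi_{p,n}\in\Upsilon(E_p,E_n)$ for all $p\leq n$; see \cite{dr} and \cite[Lemma 3.1]{dhw}. We fix a time horizon $n$. The letter $C$ denotes finite constants that depend only on $n$ and on the constants $\kappa$ of the kernels and semigroups up to time $n$. They never depend on $N$ or on the class. Note that (H1) gives
\begin{equation}\label{lip}
\sup_x\|K_{p,\mu}(x)-K_{p,\eta}(x)\|_1\leq C\|\mu-\eta\|_1,\qquad 1\leq p\leq n.
\end{equation}

\subsection{Statement of the results}

A \emph{speed} is a positive nondecreasing sequence with $\alpha(N)\to\infty$ and $\alpha(N)/N\to0$. Let $\ell_\infty(\Fa)$ be the space of bounded functions on $\Fa$ with the uniform norm.

\begin{defi}
Random elements $X^N$ of $\ell_\infty(\Fa)$ satisfy the moderate deviation principle (MDP) with speed $\alpha(N)$ and good rate function $I$ if $I$ has compact level sets and, for all open sets $O$ and closed sets $A$,
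\[
\liminf_N\frac1{\alpha(N)}\log\PP_*\Big(\frac{X^N}{\sqrt{\alpha(N)}}\in O\Big)\geq-\inf_OI,
\qquad
\limsup_N\frac1{\alpha(N)}\log\PP^*\Big(\frac{X^N}{\sqrt{\alpha(N)}}\in A\Big)\leq-\inf_AI.
\]
Here $\PP_*$ and $\PP^*$ are the inner and outer probabilities.
\end{defi}

Let $V_0,V_1,\dots$ be independent centered linear Gaussian fields with
\[
\EE V_0(f)^2=\eta_0(f^2)-\eta_0(f)^2,\qquad
\EE V_p(f)^2=\eta_p(f^2)-\eta_{p-1}\big((K_{p,\eta_{p-1}}f)^2\big),
\]
and put $W_n=\sum_{p\leq n}V_pD_{\eta_p}\Phi_{p,n}$. For $v\in\ell_\infty(\Fa)$ define
\[
I_\Fa(v)=\sup\Big\{\sum_{j\leq k}u_jv(f_j)-\frac12\,\EE\Big[W_n\Big(\sum_{j\leq k}u_jf_j\Big)^2\Big]\ :\ k\geq1,\ u_j\in\RR,\ f_j\in\Fa\Big\}.
\]
By \cite[Corollary 2.5]{dhw}, if (H1) holds and $\Fa$ is finite, then $W_n^N$ satisfies the MDP with rate function $I_\Fa$ at every speed. Our main result settles the case of an arbitrary class.

\begin{theo}\label{main}
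Assume (H1). For any class $\Fa$ on $E_n$ and any speed $\alpha(N)$, the following assertions are equivalent.
\begin{itemize}
\item[(a)] $W_n^N$ satisfies the MDP in $\ell_\infty(\Fa)$ with speed $\alpha(N)$ and some good rate function.
\item[(b)] $\|W_n^N\|_\Fa/\sqrt{\alpha(N)}\to0$ in probability.
\item[(c)] $\|\overline W{}_n^N\|_\Fa/\sqrt{\alpha(N)}\to0$ in probability.
\item[(d)] $\overline W{}_n^N$ satisfies the MDP in $\ell_\infty(\Fa)$ with speed $\alpha(N)$ and some good rate function.
\item[(e)] $\EE\|\overline W{}_n^N\|_\Fa=o(\sqrt{\alpha(N)})$.
\end{itemize}
When they hold, the rate function in (a) is $I_\Fa$.
\end{theo}

The rate function depends on the dynamics, but the validity of the principle depends only on $\eta_n$, $\Fa$ and $\alpha$. The theorem follows from two non asymptotic estimates. We set
\[
w_N=\EE\|W_n^N\|_\Fa,\qquad\gamma_N=\EE\|\overline W{}_n^N\|_\Fa,\qquad
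w^\star_N=1+\max_{k\leq N}w_k,\qquad\gamma^\star_N=1+\max_{k\leq N}\gamma_k.
\]

\begin{theo}\label{comp}
Under (H1), for every class $\Fa$ on $E_n$ and every $N\geq1$,
\[
C^{-1}\gamma_N^\star\leq w_N^\star\leq C\gamma_N^\star.
\]
\end{theo}

\begin{theo}\label{mom}
Assume (H1), let $\Fa$ be a class on $E_n$ and put $\sigma=\sup_{f\in\Fa}\eta_n(|f|)$. For every real $q\in[2,N]$,
\[
\big(\EE\|W_n^N\|_\Fa^q\big)^{1/q}\leq C\gamma_N^\star+C\sqrt q\,\Big(\sigma+\frac{\gamma_N^\star+\sqrt q}{\sqrt N}\Big)^{1/4}.
\]
\end{theo}

We give two consequences of Theorem \ref{main}.

\begin{cor}
Under (H1), $W_n^N$ satisfies the MDP in $\ell_\infty(\Fa)$ at every speed if and only if $\sup_N\gamma_N<\infty$. In particular it does so for every bounded $\eta_n$-Donsker class.
\end{cor}

Indeed, if $\gamma_N$ is unbounded, then (e) fails for $\alpha(N)=\min(\gamma_N^\star,\sqrt N)$. Classes with a finite uniform entropy integral are Donsker \cite{vw}, so the corollary contains the functional principle of \cite{dhw}, without (A2). It also covers classes with a finite bracketing integral in $\LL_2(\eta_n)$.

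For larger classes there is a threshold. Let $\eta_n$ be the uniform law on $[0,1]^d$, and let $\Fa$ be the class of $d^{-1/2}$-Lipschitz functions that vanish at the origin, so that $\|\cdot\|_\Fa$ is a multiple of the Kantorovich norm. Then $\gamma_N$ is of order $\sqrt{\log N}$ for $d=2$ \cite{akt}, and of order $N^{1/2-1/d}$ for $d\geq3$ \cite{dudley}.

\begin{cor}
In this situation, under (H1), $W_n^N$ satisfies the MDP in $\ell_\infty(\Fa)$ if and only if $\alpha(N)/\log N\to\infty$ when $d=2$, and if and only if $\alpha(N)/N^{1-2/d}\to\infty$ when $d\geq3$.
\end{cor}

Theorem \ref{main} does not extend to unbounded functions under (H1). Let $\eta_0$ be uniform on $\{0,1\}$, let $E_1=[0,\infty)$, and take
\[
K_{1,\mu}(x)=(1-\lambda_\mu)\delta_0+\lambda_\mu\,1_{y\geq1}\,y^{-2}dy,\qquad\lambda_\mu=(\mu(\{1\})-1/2)^2,\qquad f(y)=y.
\]
Then (H1) holds and $\overline W{}_1^N(f)=0$. With $\alpha(N)=\sqrt N$, the first particle alone gives
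\[
\PP\big(W_1^N(f)\geq u\sqrt{\alpha(N)}\big)\geq(4uN^{7/4})^{-1}\qquad\mbox{for all }u\geq1.
\]
This rules out an MDP with a good rate function.

\section{First order expansions in total variation}\label{s3}

In Sections \ref{s3}, \ref{s4} and \ref{onestep} we fix $\Phi\in\Upsilon(E,E')$ and, unless stated otherwise, $E'$ is a \emph{finite} set. No constant depends on its cardinality.

\subsection{Some preliminary results}

By (\ref{rem}) we have $\|R(\mu,\eta)\|_1\leq C\|\mu-\eta\|_1^2$. Hence, uniformly in $x$, $\eta$ and $t\in[0,1]$,
\begin{equation}\label{dir}
\Phi((1-t)\eta+t\delta_x)=\Phi(\eta)+tD_\eta(x)+O(t^2),\qquad\|D_\eta(x)\|_1\leq C.
\end{equation}
This formula does not use the finiteness of $E'$. It identifies $D_\eta$ and yields the chain rule $D_\eta(\Psi\circ\Phi)=D_\eta\Phi\,D_{\Phi(\eta)}\Psi$. The next lemma is a form of Glaeser's inequality for the derivative of a nonnegative function.

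\begin{lem}\label{neg}
For all $\eta$, $x$, $M\geq1$ and $0\leq h\leq1$,
\[
\big\|(D_\eta(x)_--M\Phi(\eta))_+\big\|_1\leq C/M,\qquad D_\eta(x)_-(h)\leq C\sqrt{\Phi(\eta)(h)}.
\]
\end{lem}

\begin{proof}
The left side of the identity (\ref{dir}) is a positive measure, and $t=1/M$ gives the first bound. Thus $D_\eta(x)_-(h)\leq M\Phi(\eta)(h)+C/M$, and we optimize in $M$.
\end{proof}

We shall evaluate $\Phi$ at measures with random total mass. For $m=u\eta$, with $u\geq0$ and $\eta\in\Pa(E)$, put
\[
\wh\Phi(m)=u^2\Phi(\eta),\qquad\wh D_m(x)=u\,(D_\eta(x)+2\Phi(\eta)),
\]
and let $\wh R(m',m)=\wh\Phi(m')-\wh\Phi(m)-(m'-m)\wh D_m$. On pairs of probability measures, $\wh R=R$.

\begin{lem}\label{cone}
For each positive measure $m$ and each $\|f\|\leq1$, there is a probability measure on the functions $\|g\|\leq1$ such that the corresponding average $Q_{m,f}(\nu)$ of $\nu(g)^2$ satisfies
\[
|\wh R(m+\nu,m)(f)|\leq CQ_{m,f}(\nu),\qquad\|(\wh D_{m+\nu}-\wh D_m)f\|\leq C\sqrt{Q_{m,f}(\nu)}
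\]
whenever $m+\nu\geq0$.
\end{lem}

\begin{proof}
Write $m=u\eta$ and $m+\nu=u'\mu$. Then $u'(\mu-\eta)(g)=\nu(g-\eta(g))$, and a direct expansion gives
\[
\wh R(m+\nu,m)=\nu(1)^2\Phi(\eta)+\nu(1)\,\nu D_\eta+u'^2R(\mu,\eta).
\]
The first bound follows from (\ref{rem}) and $2|ab|\leq a^2+b^2$, after dividing $g_1$ and $g_2$ by their oscillations. For $t>0$ we have
\[
t(\wh D_{m+\nu}-\wh D_m)(x)=\wh R(m+\nu+t\delta_x,m)-\wh R(m+\nu,m)-\wh R(m+\nu+t\delta_x,m+\nu).
\]
On $f$, the right side is at most $C(Q_{m,f}(\nu)+t^2)$ in absolute value. Optimizing in $t$ gives the second bound.
\end{proof}

We also use Orlicz's inequality for signed measures $r_1,\dots,r_k$ on $E'$:
\begin{equation}\label{orlicz}
\Big(\sum_j\|r_j\|_1^2\Big)^{1/2}\leq\sum_y\Big(\sum_jr_j(y)^2\Big)^{1/2}\leq\sqrt2\,\EE\Big\|\sum_j\e_jr_j\Big\|_1\leq\sqrt2\sup_{\|f\|\leq1}\sum_j|r_j(f)|.
\end{equation}
The first two steps are the inequalities of Minkowski and Khintchine.

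\subsection{Second order remainder measures}

\begin{prop}\label{tv}
Let $\mu=m_0+\sum_{i\leq N}\zeta_i$, where $m_0$ is a deterministic positive measure and the $\zeta_i$ are independent positive random measures with $\EE\zeta_i(1)^2\leq a^2/N^2$. Then, with $m=\EE\mu$,
\[
\EE\|\wh R(\mu,m)\|_1\leq Ca^2/\sqrt N.
\]
\end{prop}

\begin{proof}
For $I\subset\{1,\dots,N\}$ let $T_I=\EE(\wh R(\mu,m)\mid\zeta_i,\ i\in I)$. Split $\{1,\dots,N\}$ into two parts whose sizes differ by at most one, and iterate down to singletons. For each split $I=I_1\cup I_2$ put $\Delta_I=T_I-T_{I_1}-T_{I_2}+T_\emptyset$. Telescoping gives a grouped form of Hoeffding's decomposition:
\begin{equation}\label{hoef}
\wh R(\mu,m)=T_\emptyset+\sum_i(T_{\{i\}}-T_\emptyset)+\sum_I\Delta_I.
\end{equation}
Let $(\zeta_i')$ be an independent copy of $(\zeta_i)$ and put $A_i=\zeta_i(1)+\zeta_i'(1)$, so that $\EE A_i^2\leq4a^2/N^2$.

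By independence, $\EE Q_{m,f}(\mu-m)\leq a^2/N$ for every $\|f\|\leq1$. Therefore $\|T_\emptyset\|_1\leq Ca^2/N$.

Next let $\mu^i=\mu-\zeta_i+\zeta_i'$. It has the law of $\mu$ and is independent of $\zeta_i$, and
\[
T_{\{i\}}-T_\emptyset=\EE\big((\zeta_i-\zeta_i')(\wh D_{\mu^i}-\wh D_m)+\wh R(\mu,\mu^i)\mid\zeta_i\big).
\]
Apply Lemma \ref{cone} and the conditional Cauchy-Schwarz inequality for each $f$. The bound does not depend on $f$, so
\[
\|T_{\{i\}}-T_\emptyset\|_1\leq\frac{Ca}{\sqrt N}\,\EE(A_i^2\mid\zeta_i)^{1/2}+C\,\EE(A_i^2\mid\zeta_i).
\]
The expectation of the right side is at most $Ca^2N^{-3/2}$.

Finally fix a split $I=I_1\cup I_2$. For $s\in\{-1,1\}^I$ put
\[
\nu_i=\frac{\zeta_i-\zeta_i'}2,\qquad m_I=\mu-\sum_{i\in I}\nu_i,\qquad r_s=\wh R\Big(m_I+\sum_{i\in I}s_i\nu_i,\ m_I\Big).
\]
Exchanging $\zeta_i$ and $\zeta_i'$ for some $i\in I$ leaves $m_I$ unchanged, so all the $r_s$ have the same law. Second differences vanish on affine mappings. Hence $\Delta_I$ is the conditional expectation of $r_{++}-r_{+-}-r_{-+}+r_{--}$ given $(\zeta_i)_{i\in I}$, where the two signs are the constant values of $s$ on $I_1$ and $I_2$. It follows that $\EE\|\Delta_I\|_1\leq4\,\EE\|r_s\|_1$.

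Take a dyadic $k$ with $|I|\leq k<2|I|$. Any $|I|$ columns of a Hadamard matrix of order $k$ provide sign vectors $s^1,\dots,s^k$ with $\sum_js_i^js_{i'}^j=k1_{i=i'}$. By Lemma \ref{cone} at the common base point $m_I$, for every $\|f\|\leq1$,
\[
\sum_j|r_{s^j}(f)|\leq C\sum_jQ_{m_I,f}\Big(\sum_{i\in I}s_i^j\nu_i\Big)=Ck\sum_{i\in I}Q_{m_I,f}(\nu_i)\leq Ck\sum_{i\in I}A_i^2.
\]
Then (\ref{orlicz}) gives $\frac1k\sum_j\|r_{s^j}\|_1\leq C\sqrt k\sum_{i\in I}A_i^2$. Taking expectations, we obtain
\[
\EE\|\Delta_I\|_1\leq Ca^2|I|^{3/2}/N^2.
\]
The sets $I$ of generation $d$ are disjoint and have size at most $(2/3)^dN$. Thus $\sum_I|I|^{3/2}\leq CN^{3/2}$, and the result follows from (\ref{hoef}).
\end{proof}

We call $\mu=\frac1N\sum_{i\leq N}\delta_{X_i}$ a \emph{sample with mean $\eta$} if the $X_i$ are independent and $\EE\mu=\eta$. The $X_i$ need not have the same law.

\begin{cor}\label{tvcor}
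If $\mu$ is a sample with mean $\eta$, then
\[
\EE\|R(\mu,\eta)\|_1\leq C/\sqrt N,\qquad\EE\Big\|\sum_i\e_i(D_\mu-D_\eta)(X_i)\Big\|_1\leq C\sqrt N.
\]
\end{cor}

\begin{proof}
The first bound is immediate. With $\mu'=\frac1N\sum_i(1+\e_i)\delta_{X_i}$ we have
\[
(\mu'-\mu)(\wh D_\mu-\wh D_\eta)=\wh R(\mu',\eta)-\wh R(\mu,\eta)-\wh R(\mu',\mu).
\]
Proposition \ref{tv} applies to each term, conditionally on $(X_i)$ for the last one. This gives the second bound for $\wh D$. Passing to $D$ costs at most $4\,\EE|\sum_i\e_i|\leq4\sqrt N$.
\end{proof}

The order $N^{-1/2}$ is optimal. In (\ref{fk}), take for $M_{n+1}$ the identity and let $\eta$ have no atoms. Then $\|R(\mu,\eta)\|_1=2|\mu(G_n)/\eta(G_n)-1|$ for every empirical measure $\mu$.

\section{Structure of the first order operators}\label{s4}

We fix $\eta\in\Pa(E)$ and write $\pi=\Phi(\eta)$ and $D=D_\eta$. If $\pi(y)=0$, then $D(\cdot,y)\geq0$ by Lemma \ref{neg}, so $D(\cdot,y)=0$ $\eta$-a.e. Such points play no role in this section.

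\subsection{A positive part and a thin part}

\begin{defi}
A signed kernel $L$ from $E$ into $E'$ is \emph{thin} if $\sup_x\|L(x)\|_1\leq C$ and the functions $\tau_M(x)=\|(|L(x)|-M\pi)_+\|_1$ satisfy
\[
\|\tau_M\|_{\LL_{3/2}(\eta)}\leq CM^{-1/2}\qquad\mbox{for all }M>0.
\]
\end{defi}

It is enough to check this for $M\geq1$. A sum of two thin kernels is thin, and so is any kernel dominated in absolute value by a thin kernel.

\begin{prop}\label{dec}
We have $D=P+L$, where $0\leq P\leq D_+$, $\eta P\leq\pi$ and $L$ is thin.
\end{prop}

The proof is a duality argument. The following lemma plays the role of Hall's condition in the marriage theorem.

\begin{lem}\label{hall}
Let $\ell:E\to[1,\infty]$ be measurable with finitely many values. Put
\[
H_y=\{x:D(x,y)>\ell(x)\pi(y)\},\qquad U(y)=\int_{H_y}D(x,y)\,\eta(dx),\qquad v=\eta(1/\ell).
\]
Then $\|(U-\pi)_+\|_1\leq C\sqrt v$.
\end{lem}

\begin{proof}
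We may assume $v>0$. We have $(U-\pi)_+=\sum_\lambda U_\lambda$, where $\lambda$ is dyadic and $U_\lambda=(U\wedge2\lambda\pi-\lambda\pi)_+$. It suffices to prove that $\|U_\lambda\|_1\leq C\sqrt{v/\lambda}$. Since $U\leq\eta D_+=\eta D_-$, Lemma \ref{neg} and convexity give $\|U_\lambda\|_1\leq C/\lambda$. This settles the case $\lambda v>1$.

Suppose $\lambda v\leq1$. Let $\eta'$ be the restriction of $\eta$ to $\{\ell<\infty\}$, and let $\Pi$ be a Poisson process with intensity $\ell\eta'/\lambda$. The random measure
\[
\mu=\eta-\frac{\eta'}\lambda+\sum_{X\in\Pi}\frac{\delta_X}{\ell(X)}
\]
is positive and has mean $\eta$. Split $\Pi$ into $k=\lceil1/(\lambda v)\rceil$ independent Poisson processes with equal intensities. The corresponding parts $\zeta_i$ of the sum satisfy
\[
\EE\zeta_i(1)^2\leq(\lambda k)^{-2}+v/(\lambda k)\leq3(\lambda k)^{-2}.
\]
By Proposition \ref{tv},
\begin{equation}\label{h1}
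\EE\|\wh R(\mu,\eta)\|_1\leq C\lambda^{-2}\sqrt{\lambda v}.
\end{equation}

Fix $y$ with $U(y)>0$. Mark each point of $\Pi$ in $H_y$ independently with probability $\theta=1\wedge(2\lambda\pi(y)/U(y))$. The mean number of marked points is at most $\theta U(y)/(\lambda\pi(y))\leq2$. So the event $\Omega_y$ that no point is marked has probability at least $e^{-2}$. Moreover
\[
\EE(\mu-\eta\mid\Omega_y)=-\theta\lambda^{-1}1_{H_y}\eta.
\]
Since $\wh\Phi(\mu)(y)\geq0$ and $\wh D_\eta\geq D$, it follows that
\[
\EE(\wh R(\mu,\eta)(y)\mid\Omega_y)\geq\theta U(y)/\lambda-\pi(y).
\]
Hence $U_\lambda(y)\leq e^2\lambda\,\EE|\wh R(\mu,\eta)(y)|$. We sum over $y$ and use (\ref{h1}).
\end{proof}

\begin{proof}[Proof of Proposition \ref{dec}]
For dyadic $M$, let $D^M(x,y)=D(x,y)$ if $M\pi(y)<D(x,y)\leq2M\pi(y)$, and $D^M(x,y)=0$ otherwise. Only finitely many of these kernels are nonzero, and $M$ runs over their indices. Let $\mathcal C$ be the set of families $(L_M)$ such that
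\[
0\leq L_M\leq D^M,\qquad\sum_M\eta(D^M-L_M)\leq\pi.
\]
It is a nonempty, convex and weakly compact subset of a finite product of spaces $\LL_2(\eta)$. We claim that it has an element with
\begin{equation}\label{claim}
\max_M\sqrt M\,\|L_M1\|_{\LL_{3/2}(\eta)}\leq C.
\end{equation}
By duality and the minimax theorem \cite{sion}, it suffices to find, for any given nonnegative functions $h_M\in\LL_3(\eta)$, an element of $\mathcal C$ with
\[
\sum_M\eta(h_M\,L_M1)\leq C\sum_MM^{-1/2}\|h_M\|_{\LL_3(\eta)}.
\]

For each $y$, consider the measure $\eta(dx)D^M(x,y)$ on the pairs $(x,M)$. Remove mass from it in decreasing order of $h_M(x)$, treating ties proportionally, until a mass $\pi(y)$ has been removed or nothing is left. What remains defines $L_M(x,y)$, and $(L_M)\in\mathcal C$. For $u>0$, the mass remaining on $\{h_M(x)>u\}$ is $(U^u(y)-\pi(y))_+$, where
\[
U^u(y)=\sum_M\int_{\{h_M>u\}}D^M(x,y)\,\eta(dx).
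\]
Apply Lemma \ref{hall} with $\ell(x)=\inf\{M:h_M(x)>u\}$. Then $U^u\leq U$ and $v\leq\sum_M\eta(h_M>u)/M$. Therefore
\[
\sum_M\eta(h_M\,L_M1)=\int_0^\infty\|(U^u-\pi)_+\|_1\,du\leq C\sum_MM^{-1/2}\int_0^\infty\sqrt{\eta(h_M>u)}\,du.
\]
By Markov's inequality the last integral is at most $3\|h_M\|_{\LL_3(\eta)}$. This proves the claim.

For a family satisfying (\ref{claim}), put $P=\sum_M(D^M-L_M)$ and $L=D-P$. For real $M'\geq1$,
\[
(|L|-M'\pi)_+\leq(D_--M'\pi)_++\sum_{M>M'/2}L_M.
\]
Lemma \ref{neg} and (\ref{claim}) show that $L$ is thin.
\end{proof}

\subsection{Rademacher averages}

For random signed measures $\nu_1,\dots,\nu_N$ we write $\langle\nu_i\rangle_\Fa=\EE\|\sum_i\e_i\nu_i\|_\Fa$. For a finite positive measure $\lambda$ we set
\[
S(\lambda,\Fa)=\EE\Big\|\sum_i\e_i\delta_{Z_i}\Big\|_\Fa,\qquad(Z_i)\mbox{ a Poisson process with intensity }\lambda.
\]
For subprobability measures $\beta=(\beta_1,\dots,\beta_N)$ we set $r(\beta,\Fa)=\langle\delta_{Z_i}\rangle_\Fa$, where the $Z_i$ are independent, $Z_i$ has law $\beta_i$, and the $i$-th term is absent with probability $1-\beta_i(1)$. We omit $\Fa$ when it is clear. The next three lemmas are proved in the Appendix. The first two hold on any measurable space.

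\begin{lem}\label{rad}
\begin{itemize}
\item[(i)] $S$ is nondecreasing and subadditive in $\lambda$, and $S(\lambda)\leq\lambda(1)$. The function $r$ is nondecreasing in each $\beta_i$. If the $\beta_i$ are random and independent, then $\EE r(\beta)=r(\EE\beta)$.
\item[(ii)] For $\lambda=\sum_i\beta_i$ and any integer $J\geq1$,
\[
r(\beta)\leq2S(\lambda),\qquad S(\lambda)\leq\sum_{j\geq1}r(\beta/j!)\leq Jr(\beta)+2\sum_{j>J}S(\lambda/j!).
\]
\item[(iii)] If $P$ is a positive kernel with $P1\leq b$, where $b\geq1$, then $S(\lambda,P\Fa)\leq bS(\lambda P,\Fa)$.
\item[(iv)] A sample $\mu$ with mean $\eta$ satisfies $N\,\EE\|\mu-\eta\|_\Fa\leq4S(N\eta)$. For a class on $E_n$ and real $0<m\leq N$, we have $S(m\eta_n)\leq C\sqrt m\,\gamma_N^\star$.
\item[(v)] If $\Fa$ is finite, there are functions $0\leq h_\lambda\leq1$ such that $\lambda(h_\lambda)=S(\lambda)$ and $S(\lambda)-S(\lambda')\leq(\lambda-\lambda')_+(h_\lambda)$ for all $\lambda,\lambda'$.
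\end{itemize}
\end{lem}

\begin{lem}\label{net}
Let $\pi$ be a probability measure, $m\geq1$ and $s=1+S(m\pi,\Fa)/\sqrt m$. There are universal constants $c_1,c_2$ such that, whenever $\ve^2\geq c_1s/\sqrt m$, the class $\Fa$ contains an $\ve$-net for $\LL_2(\pi)$ with at most $\exp(c_2s^2/\ve^2)$ elements.
\end{lem}

\begin{lem}\label{thin}
Let $L$ be thin.
\begin{itemize}
\item[(i)] For $m\geq1$ and $s$ as above, $S(m\eta,L\Fa)\leq C\sqrt{ms}$.
\item[(ii)] If $\mu$ is a sample with mean $\eta$ and $0<\theta\leq1$, then $\EE\|(|(\mu-\eta)L|-\theta\pi)_+\|_1\leq C/(\theta\sqrt N)$.
\end{itemize}
\end{lem}

The bound in (i) is sublinear in $s$. This is what the lower bound of Theorem \ref{comp} requires.

\section{Comparison with independent samples}\label{s5}

\subsection{One step estimates}\label{onestep}

Fix $N$. We measure the size of a class under a probability measure $\pi$ by
\[
\Lambda(\pi)=\Lambda(\pi,\Fa)=\sqrt N+\int_0^1S(tN\pi,\Fa)\,t^{-5/4}\,dt.
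\]
Restrict the integral to $[u/2,u]$ and use Lemma \ref{rad}(i). For $0<u\leq1$ this gives
\begin{equation}\label{lam}
S(uN\pi)\leq4u^{1/4}\Lambda(\pi),\qquad\sum_{j>J}S(N\pi/j!)\leq\omega_J\Lambda(\pi),
\end{equation}
where $\omega_J=4\sum_{j>J}(j!)^{-1/4}\to0$. Constants written $C_\ve$ may also depend on $\ve$.

\begin{prop}\label{one}
Let $\mu$ be a sample with mean $\eta$, let $\pi=\Phi(\eta)$, and let $\Fa$ be a class on $E'$. Then
\begin{itemize}
\item[(i)] $\Lambda(\eta,D_\eta\Fa)\leq C\Lambda(\pi)$ and $N\,\EE\|\Phi(\mu)-\pi\|_\Fa\leq C\Lambda(\pi)$;
\item[(ii)] $\EE\Lambda(\Phi(\mu))\leq C\Lambda(\pi)$;
\item[(iii)] $S(N\pi)\leq C_\ve\big(\EE S(N\Phi(\mu))+\sqrt N\big)+\ve\Lambda(\pi)$ for every $\ve>0$.
\end{itemize}
\end{prop}

\begin{proof}
Write $D_\eta=P+L$ as in Proposition \ref{dec}. Lemmas \ref{rad}(iii) and \ref{thin}(i) give
\[
S(m\eta,D_\eta\Fa)\leq C(S(m\pi)+\sqrt m)
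\]
for $m\geq1$, and this is trivial for $m<1$. Integration yields the first part of (i). The second part then follows from Lemma \ref{rad}(iv) and Corollary \ref{tvcor}.

Put $\overline P(x)=P(x)+\pi-\eta P$. This is a positive kernel with $\eta\overline P=\pi$, and $\overline P1\leq b$ for some integer $b\leq C$. We have $\Phi(\mu)=\mu\overline P+(\mu-\eta)L+R(\mu,\eta)$. By Lemma \ref{thin}(ii) and Corollary \ref{tvcor}, for $0<\theta\leq1$ there is a positive random measure $\varrho$ with
\begin{equation}\label{approx}
|\Phi(\mu)-\mu\overline P|\leq\theta\pi+\varrho,\qquad\EE\varrho(1)\leq C/(\theta\sqrt N).
\end{equation}
The subprobability measures $\beta_i=\overline P(X_i)/b$ are independent, and $\sum_i\EE\beta_i=N\pi/b$. For $t\leq1$, Lemma \ref{rad}(i) and (ii) give
\[
\EE S(tN\mu\overline P)\leq b\sum_{j\geq1}r(t\,\EE\beta/j!)\leq2b\sum_{j\geq1}S(tN\pi/j!).
\]
With $\theta=1$ in (\ref{approx}), we get $\EE S(tN\Phi(\mu))\leq C\sum_jS(tN\pi/j!)+Ct\sqrt N$. After integration against $t^{-5/4}dt$, the $j$-th term of the sum contributes at most $(j!)^{-1/4}\Lambda(\pi)$. This proves (ii).

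In the other direction, the same lemma and (\ref{lam}) give
\[
S(N\pi)\leq bJ\,\EE r(\beta)+2b\omega_J\Lambda(\pi)\leq2bJ\,\EE S(N\mu\overline P)+2b\omega_J\Lambda(\pi).
\]
By (\ref{approx}),
\[
\EE S(N\mu\overline P)\leq\EE S(N\Phi(\mu))+4\theta^{1/4}\Lambda(\pi)+C\sqrt N/\theta.
\]
Choosing $J$ large and then $\theta$ small proves (iii).
\end{proof}

The next estimate shows that the interaction cannot cancel the fluctuations of one generation unless the transition creates comparable sampling noise.

\begin{prop}\label{noise}
Let $E'$ be any measurable space and $\Fa$ a finite class on $E'$. Suppose that $\Phi(\mu)=\mu K_\mu$ belongs to $\Upsilon(E,E')$ and that the Markov kernels $K_\mu$ satisfy (\ref{lip}). Let $\eta=\frac1N\sum_i\delta_{x_i}$, $K=K_\eta$ and $\pi=\eta K$. Let $Y_i$ be independent with laws $K(x_i)$, and put $\Na=\langle\delta_{Y_i}-K(x_i)\rangle$. Then, for every $\ve>0$,
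\[
\langle\delta_{Y_i}\rangle\leq\langle D_\eta(x_i)\rangle+C_\ve(\Na+\sqrt N)+\ve\Lambda(\pi).
\]
\end{prop}

\begin{proof}
Approximate the functions of $\Fa$ uniformly by simple functions, and take the images of $K_\mu$ and $\Phi(\mu)$ on the finite partition that they generate. The constants are unchanged, so we may assume that $E'$ is finite. Write $D=D_\eta=P+L$ as before.

For $\eta_t=(1-t)\eta+t\delta_x$ we have $tK_{\eta_t}(x)\leq\Phi(\eta_t)$. By (\ref{dir}) and (\ref{lip}), this gives $K(x)-D(x)\leq\pi/t+O(t)$. So $(K-D)_+$ is thin. Put
\[
A=(K-P)_+,\qquad B=(P-K)_+.
\]
The kernel $A\leq(K-D)_++|L|$ is thin, and $A\leq K$. Since $\eta P\leq\pi=\eta K$, we have $\eta B\leq\eta A$. Moreover $K=D+(A-L)-B$.

Let $z=N^{1/4}\Lambda(\pi)^{1/2}$. Lemmas \ref{rad}(ii) and \ref{thin}(i) give $\langle A(x_i)\rangle+\langle L(x_i)\rangle\leq Cz$. Hence
\begin{equation}\label{n1}
\langle\delta_{Y_i}\rangle\leq\Na+\langle D(x_i)\rangle+Cz+\langle B(x_i)\rangle.
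\end{equation}
Given $(Y_i)$, let $\chi_i$ be independent Bernoulli variables with parameters $A(x_i,Y_i)/K(x_i,Y_i)$. By Lemma \ref{rad}(ii) and (iii),
\begin{equation}\label{n2}
\langle B(x_i)\rangle\leq CS(N\eta A)\leq CJ\langle\chi_i\delta_{Y_i}\rangle+C\omega_J\Lambda(\pi).
\end{equation}

Put $a_i=\EE\chi_i$. The contraction principle gives $\langle\chi_i(\delta_{Y_i}-K(x_i))\rangle\leq\Na$. The mean of $\chi_i(\delta_{Y_i}-K(x_i))$ is $A(x_i)-a_iK(x_i)$. Therefore
\[
\langle\chi_i\delta_{Y_i}\rangle\leq\Na+\langle\chi_iK(x_i)\rangle,\qquad\langle a_iK(x_i)\rangle\leq\Na+Cz.
\]
Fix $0<\theta\leq1$ and split the sum in $\langle\chi_iK(x_i)\rangle$. The indices with $a_i>\theta$ satisfy $\chi_i\leq a_i/\theta$, so by contraction they contribute at most $(\Na+Cz)/\theta$. By Jensen's inequality and Lemma \ref{rad}, the others contribute at most $r((\theta K(x_i))_i)\leq2S(\theta N\pi)$. With (\ref{n1}), (\ref{n2}) and (\ref{lam}) we obtain
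\[
\langle\delta_{Y_i}\rangle\leq\langle D(x_i)\rangle+\frac{CJ}\theta(\Na+z)+C(J\theta^{1/4}+\omega_J)\Lambda(\pi).
\]
Choose $J$ large and then $\theta$ small. Finally use $z\leq\ve'\Lambda(\pi)+\sqrt N/\ve'$ with $\ve'$ small.
\end{proof}

\subsection{Proof of Theorem \ref{comp}}

In Theorems \ref{comp} and \ref{mom} we may assume that $\Fa$ is finite, by monotone convergence. By uniform approximation we may assume that it consists of simple functions. We then replace $E_n$ by the finite partition that they generate, which does not increase any constant $\kappa$. So \emph{$\Fa$ and $E_n$ are finite} in the proofs of both theorems.

We use the interpolation of \cite[Chapter 7]{fk}. For $0\leq p\leq n$ put
\[
\rho_0=\eta_0,\qquad\rho_p=\Phi_p(\eta_{p-1}^N)\ \ (p\geq1),\qquad\pi_{-1}=\eta_n,\qquad\pi_p=\Phi_{p,n}(\eta_p^N).
\]
Then $\pi_n=\eta_n^N$ and $\Phi_{p,n}(\rho_p)=\pi_{p-1}$. Given the past, $\eta_p^N$ is a sample with mean $\rho_p$. Proposition \ref{one}(ii), applied to $\Phi_{p,n}$, and Lemma \ref{rad}(iv) give
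\begin{equation}\label{apriori}
\EE\Lambda(\pi_p)\leq C\Lambda(\eta_n)\leq C\sqrt N\gamma_N^\star.
\end{equation}
By Proposition \ref{one}(i),
\[
w_N\leq\sqrt N\sum_{p=0}^n\EE\|\pi_p-\pi_{p-1}\|_\Fa\leq C\gamma_N^\star.
\]
This is the upper bound.

For the lower bound, call a quantity \emph{controlled} if for every $\ve>0$ it is at most
\[
C_\ve\sqrt N(1+w_N)+\ve\Lambda(\eta_n).
\]
Sums of controlled quantities are controlled. If $a'$ is controlled and $a\leq C_\ve a'+\ve\Lambda(\eta_n)$ for every $\ve>0$, then $a$ is controlled. We show that $S(N\eta_n)$ is controlled.

Write $D_p^-=D_{\rho_p}\Phi_{p,n}$ and $D_p^+=D_{\eta_p^N}\Phi_{p,n}$. The measures $d_p=(\eta_p^N-\rho_p)D_p^-$ are martingale differences. By Corollary \ref{tvcor}, their sum differs from $\eta_n^N-\eta_n$ by a measure whose expected total variation is at most $C/\sqrt N$. Jensen's inequality for the partial sums then gives
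\[
N\,\EE\|d_p\|_\Fa\leq C\sqrt N(1+w_N).
\]
Given the past, $Nd_p$ is a sum of independent centered terms. By symmetrization, the quantities
\[
\Na_0=\langle D_0^-(\xi_0^i)\rangle_\Fa,\qquad
\Na_p=\big\langle(\delta_{\xi_p^i}-K_{p,\eta_{p-1}^N}(\xi_{p-1}^i))D_p^-\big\rangle_\Fa\quad(p\geq1)
\]
satisfy $\Na_p\leq2N\,\EE\|d_p\|_\Fa$. So they are controlled.

Let $u_p^\pm=\langle D_p^\pm(\xi_p^i)\rangle_\Fa$. We have $u_0^-=\Na_0$, and $u_p^+\leq u_p^-+C\sqrt N$ by Corollary \ref{tvcor}. For $p\geq1$, we apply Proposition \ref{noise} conditionally on the past, to the mapping $\Phi_p$, the measure $\eta_{p-1}^N$ and the class $D_p^-\Fa$ divided by a constant. The chain rule gives $(D_{\eta_{p-1}^N}\Phi_p)D_p^-=D_{p-1}^+$, and Proposition \ref{one}(i) gives $\Lambda(\rho_p,D_p^-\Fa)\leq C\Lambda(\pi_{p-1})$. With (\ref{apriori}) we get, for every $\ve>0$,
\[
u_p^-\leq u_{p-1}^++C_\ve(\Na_p+\sqrt N)+\ve\Lambda(\eta_n).
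\]
By induction $u_n^-$ is controlled. Since $D_n^-(x)=\delta_x-\rho_n$, so is $\langle\delta_{\xi_n^i}\rangle_\Fa\leq u_n^-+\sqrt N$.

By Lemma \ref{rad}(ii), (\ref{lam}) and (\ref{apriori}),
\[
\EE S(N\pi_n)\leq J\langle\delta_{\xi_n^i}\rangle_\Fa+C\omega_J\Lambda(\eta_n)\qquad\mbox{for all }J\geq1.
\]
Hence $\EE S(N\pi_n)$ is controlled. Proposition \ref{one}(iii) and (\ref{apriori}) transfer this property from $\pi_p$ to $\pi_{p-1}$, down to $\pi_{-1}=\eta_n$.

Finally, $\sqrt N\gamma_N\leq4S(N\eta_n)$ by Lemma \ref{rad}(iv). For a small enough $\ve$ we obtain $\gamma_N\leq C(1+w_N)+\frac12\gamma_N^\star$, for every $N$. Taking the maximum over the sample sizes up to $N$ gives $\gamma_N^\star\leq Cw_N^\star$. \qed

\section{Moderate deviations for stochastic processes}\label{s6}

\subsection{Proof of Theorem \ref{mom}}

We use an inequality of Boucheron, Bousquet, Lugosi and Massart \cite[Theorem 2]{bblm}. Let $Z$ be a function of independent variables $X_1,\dots,X_N$, and let $Z^i$ be its value when $X_i$ is replaced by an independent copy $X_i'$. Put $V^+=\sum_i\EE'(Z-Z^i)_+^2$, where $\EE'$ integrates the copies only. Then, for real $q\geq2$,
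\begin{equation}\label{bblm}
\|(Z-\EE Z)_+\|_{\LL_q}\leq\big(3q\,\|V^+\|_{\LL_{q/2}}\big)^{1/2}.
\end{equation}
We apply it to $X_i=\xi_p^i$, conditionally on the past. After integration, (\ref{bblm}) holds with $\EE Z$ replaced by the conditional mean. Put
\[
a=\sqrt{q/N},\qquad b=\sigma+a+\gamma_N^\star/\sqrt N\in[N^{-1/2},5],\qquad\pi_{p,t}=\Phi_{p,n}((1-t)\eta_p^N+t\rho_p).
\]

Let $\pi_p^i$ be the value of $\pi_p$ after replacing $X_i$ by $X_i'$, and write $D=D_{\eta_p^N}\Phi_{p,n}$. Then
\[
\Delta_i:=\pi_p-\pi_p^i=N^{-1}(D(X_i)-D(X_i'))+O(N^{-2}).
\]
Let $0\leq h\leq1$ be a function that may depend on $(X_i)$ but not on the copies. By Lemma \ref{neg},
\[
N(\Delta_i)_+(h)\leq Dh(X_i)+C\sqrt{\pi_p(h)}+C/N.
\]
The same bound holds for $N(\Delta_i)_-(h)$, with $X_i'$ in place of $X_i$. We have $\sum_iDh(X_i)=0$. For $0<t\leq1$, the expansion $\pi_{p,t}=\pi_p+t\rho_pD+O(t^2)$ gives
\[
\frac1N\sum_i\EE'Dh(X_i')=\rho_pDh\leq\pi_{p,t}(h)/t+Ct.
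\]
Since $\|\Delta_i\|_1\leq C/N$, we conclude that
\begin{align}
N\sum_i\EE'\big[(\Delta_i)_+(h)^2\big]&\leq C\big(\sqrt{\pi_p(h)}+1/N\big),\label{v1}\\
N\sum_i\EE'\big[|\Delta_i|(h)^2\big]&\leq C\big(\sqrt{\pi_p(h)}+\pi_{p,t}(h)/t+t+1/N\big).\label{v2}
\end{align}

\emph{Step 1.} Let $Y_p=\Lambda(\pi_p)/N\in[N^{-1/2},3]$. With the functions of Lemma \ref{rad}(v), put
\[
h=\frac34\int_0^1h_{tN\pi_p}\,t^{-1/4}\,dt.
\]
Then $0\leq h\leq1$, $\pi_p(h)\leq Y_p$ and $Y_p-Y_p^i\leq\frac43(\Delta_i)_+(h)$. By (\ref{v1}), $NV^+\leq C\sqrt{Y_p}$ for $Z=Y_p$. Proposition \ref{one}(ii) and (\ref{bblm}) give
\[
\|Y_p\|_{\LL_q}\leq C\|Y_{p-1}\|_{\LL_q}+Ca\|Y_p\|_{\LL_q}^{1/4},\qquad Y_{-1}\leq C\gamma_N^\star/\sqrt N.
\]
Using $Y_p\leq3$ in the last term, we first get $\|Y_p\|_{\LL_q}\leq Cb$. Inserting this bound in the same recursion, we get
\begin{equation}\label{y}
\|Y_p\|_{\LL_q}\leq C\gamma_N^\star/\sqrt N+Cab^{1/4}.
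\end{equation}

\emph{Step 2.} Let $\Ga=\{|f|:f\in\Fa\}$. By the contraction inequality \cite[Theorem 4.12]{lt}, $S(\lambda,\Ga)\leq2S(\lambda,\Fa)$. For $t\in[0,1]$, the mapping $\mu\mapsto\Phi_{p,n}((1-t)\mu+t\rho_p)$ belongs to $\Upsilon$ with the constant of $\Phi_{p,n}$. So, by Proposition \ref{one}(i), the variable $Z=\|\pi_{p,t}-\pi_{p-1}\|_\Ga$ has conditional mean at most $CY_{p-1}$. It also satisfies $NV^+\leq C$, whence $\|Z\|_{\LL_q}\leq Cb$. Since $\pi_{p,0}=\pi_p$ and $\|\pi_{-1}\|_\Ga=\sigma$, summation gives
\begin{equation}\label{u}
\big\|\,\|\pi_{p,t}\|_\Ga\big\|_{\LL_q}\leq Cb,\qquad0\leq t\leq1.
\end{equation}

\emph{Step 3.} Let $Z=\|\pi_p-\pi_{p-1}\|_\Fa$. Its conditional mean is at most $CY_{p-1}$. If $f$ attains the supremum, then $Z-Z^i\leq|\Delta_i|(|f|)$. By (\ref{v2}) and (\ref{u}) with $t=1\wedge\sqrt b$, we have $N\|V^+\|_{\LL_{q/2}}\leq C\sqrt b$. Then (\ref{bblm}) and (\ref{y}) give
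\[
\|Z\|_{\LL_q}\leq C\gamma_N^\star/\sqrt N+Cab^{1/4}.
\]
We sum over $p$ and multiply by $\sqrt N$. \qed

\subsection{Proof of Theorem \ref{main}}

The class and the spaces are now arbitrary. We first check that
\begin{equation}\label{var}
{\rm Var}\,\|W_n^N\|_\Fa\leq C.
\end{equation}
Let $\phi_p(x)=\EE(\|W_n^N\|_\Fa\mid\xi_p=x)$, and let $o_p$ be the largest change of $\phi_p$ caused by changing one coordinate. Then $o_n\leq2/\sqrt N$. By (\ref{lip}), changing one particle at time $p-1$ changes the law of each of the other $N-1$ particles at time $p$ by $O(1/N)$. Hence $o_{p-1}\leq Co_p$. The martingale decomposition over generations and the Efron-Stein inequality bound the variance by $N\sum_po_p^2\leq C$. The same bound holds for $\overline W{}_n^N$.

By (\ref{var}), assertion (b) is equivalent to $w_N=o(\sqrt{\alpha(N)})$, and (c) is equivalent to (e). Since $\alpha$ is nondecreasing and unbounded, we may replace $w_N$ and $\gamma_N$ by $w_N^\star$ and $\gamma_N^\star$ in these conditions. Theorem \ref{comp} shows that (b), (c) and (e) are equivalent.

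Assume (e). We use the following criterion \cite{arcones}; see also \cite{wu}. Suppose that $\Fa$ is totally bounded for a pseudometric $d$, that the restrictions of $X^N$ to finite subsets of $\Fa$ satisfy the MDP with good rate functions, and that for every $y>0$
\begin{equation}\label{equi}
\lim_{\delta\to0}\limsup_N\frac1{\alpha(N)}\log\PP^*\Big(\sup_{d(f,g)<\delta}|X^N(f)-X^N(g)|>y\sqrt{\alpha(N)}\Big)=-\infty.
\end{equation}
Then $X^N$ satisfies the MDP in $\ell_\infty(\Fa)$, and its good rate function is the supremum of the finite dimensional ones.

We take for $d$ the distance of $\LL_2(\eta_n)$. By (e) and Lemma \ref{rad}(iv), $S(N\eta_n)=o(N)$. So $\Fa$ is totally bounded, by Lemma \ref{net}. The finite dimensional principle is \cite[Corollary 2.5]{dhw}. Now apply Theorem \ref{mom}, with $q=\alpha(N)$, to the class
\[
\{(f-g)/2\ :\ f,g\in\Fa,\ d(f,g)<\delta\}.
\]
For this class $\sigma\leq\delta$ and $\gamma_N^\star=o(\sqrt{\alpha(N)})$. By Markov's inequality, the upper limit in (\ref{equi}) for $X^N=W_n^N$ is at most $\log(C\delta^{1/4}/y)$. This proves (a), with rate function $I_\Fa$.

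Conversely, assume (a) with a good rate function $I$. By the contraction principle and the uniqueness of rate functions on $\RR$, we have $I(v)\geq I_{\{f\}}(v(f))$ for every $f\in\Fa$. Thus $I(v)>0$ for $v\neq0$. Since $I$ has compact level sets, its infimum over $\{\|v\|_\Fa\geq y\}$ is positive for each $y>0$. The upper bound of the MDP gives (b).

The equivalence of (c) and (d) is that of (b) and (a) at time $0$, for a model with initial law $\eta_n$. \qed

\section{Appendix}

\subsection{Proof of Lemma \ref{rad}}

Parts (i) to (iv) are standard symmetrization and Poissonization arguments \cite{lt,vw}. Part (v) is a Poisson version of the self-bounding property of Rademacher averages \cite{bblm}.

(i) Deleting terms can only decrease a Rademacher average, so monotonicity follows by thinning. Subadditivity follows by superposition, and $S(\lambda)\leq\lambda(1)$ by counting the points. The last assertion holds because $r$ is affine in each $\beta_i$.

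(ii) Let $n_i$ be independent Poisson variables with mean one. Taking $n_i$ independent copies of $Z_i$ for each $i$ produces a Poisson process with intensity $\lambda$. Keep only the first copies and average over the $n_i$. Jensen's inequality gives $S(\lambda)\geq(1-e^{-1})r(\beta)$. On the other hand, the $j$-th copies contribute at most $r(\beta/j!)$, since $\PP(n_i\geq j)\leq1/j!$. The last inequality follows from these two.

(iii) Move each point with the sub-Markov kernel $P/b$. The result is a Poisson process with intensity $\lambda P/b\leq\lambda P$, and Jensen's inequality applies.

(iv) The first bound follows from symmetrization and (ii). Let $r_k$ be the Rademacher average of $k$ independent points with law $\eta_n$. This sequence is nondecreasing and subadditive, so $r_j\leq(1+j/k)r_k$. Also $r_k\leq\sqrt k(1+2\gamma_k)$, by symmetrization. Hence $S(m\eta_n)\leq2r_{\lceil m\rceil}\leq C\sqrt m\,\gamma_N^\star$ for $1\leq m\leq N$. For $m<1$ we use $S(m\eta_n)\leq m$.

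(v) For a signed measure $\nu$, let $f_\nu$ be the first maximizer of $\nu(f)$ in a fixed enumeration of $\Fa\cup(-\Fa)$. Let $X=\sum_i\e_i\delta_{Z_i}$, with $(Z_i)$ Poisson of intensity $\lambda$, and put
\[
h_\lambda(y)=\tfrac12\,\EE\big(f_{X+\delta_y}(y)-f_{X-\delta_y}(y)\big)\leq1.
\]
Adding the two inequalities $(X\pm\delta_y)(f_{X\pm\delta_y}-f_{X\mp\delta_y})\geq0$ shows that $h_\lambda\geq0$. Mecke's formula gives $\EE\sum_i\e_ig(Z_i)f_X(Z_i)=\lambda(gh_\lambda)$ for bounded $g$. With $g=1$ we get $S(\lambda)=\lambda(h_\lambda)$. Now retain each point with probability $g=d(\lambda\wedge\lambda')/d\lambda$, and evaluate the thinned sum at $f_X$. This gives $S(\lambda')\geq S(\lambda\wedge\lambda')\geq(\lambda\wedge\lambda')(h_\lambda)$, as required. \qed

\subsection{Proof of Lemma \ref{net}}

We use Talagrand's Sudakov minoration for Bernoulli processes \cite[Chapter 5]{tal}. If the vectors of a finite set $T\subset[-1,1]^k$ are at mutual Euclidean distances at least $a$, then
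\[
\EE\max_{t\in T}\sum_i\e_it_i\geq c\min\big(a\sqrt{\log|T|},\,a^2\big)
\]
for a universal constant $c>0$.

Put $S_0=s\sqrt m\geq1$, $b=m\ve^2\geq c_1S_0$ and $H=c_2S_0^2/b=c_2s^2/\ve^2$. If the assertion fails, then $\Fa$ has an $\ve$-separated subset $T$ with $e^H\leq|T|\leq2e^H$. Let $(Z_i)$ be Poisson with intensity $m\pi$. For distinct $f,g\in T$, the sum $\sum_i(f-g)^2(Z_i)$ has terms in $[0,4]$ and mean at least $b$. By the Chernoff bound it is smaller than $b/2$ with probability at most $e^{-b/32}$.

We have $H\leq c_2b/c_1^2$ and $b\geq c_1$. So $4e^{2H-b/32}\leq1/2$ once $c_1$ is large enough in terms of $c_2$. All these sums are then at least $b/2$ with probability at least $1/2$, and the minoration gives
\[
S_0\geq S(m\pi)\geq\frac c4\min(\sqrt{bH},b)\geq\frac c4\min(\sqrt{c_2},c_1)\,S_0.
\]
This is false for large $c_2$ and $c_1$. \qed

\subsection{Proof of Lemma \ref{thin}}

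Write $L=L^\infty+\sum_ML^M$, where $M\leq m$ is dyadic, all the terms have the sign of $L$, and
\[
|L^1|=|L|\wedge2\pi,\qquad|L^M|=|L|\wedge2M\pi-|L|\wedge M\pi\quad(M\geq2).
\]
Then $|L^\infty|\leq(|L|-m\pi)_+$, so $\eta|L^\infty|(1)\leq C/\sqrt m$. The functions $e_M(x)=\|L^M(x)\|_1$ are bounded by $C$, and their norm in $\LL_{3/2}(\eta)$ is at most $CM^{-1/2}$. Let $l^M(x)$ be the density of $L^M(x)$ with respect to $\pi$. It follows that
\begin{equation}\label{slices}
\eta(e_M^2)\leq CM^{-3/4},\qquad\int\|l^M(x)\|_{\LL_2(\pi)}^2\,\eta(dx)\leq2M\eta(e_M)\leq C\sqrt M.
\end{equation}

(i) The kernel $L^\infty$ contributes at most $C\sqrt m$. For $L^M$, replace each function by a nearest point in the $\ve$-net of Lemma \ref{net}. We bound the error by the Cauchy-Schwarz inequality in $\LL_2(\pi)$. We bound the maximum over the net by the subgaussian maximal inequality, using $|L^Mf|\leq e_M$. With (\ref{slices}) this gives
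\[
S(m\eta,L^M\Fa)\leq C\sqrt m\,\big(\ve M^{1/4}+M^{-3/8}(1+s/\ve)\big).
\]
Take $\ve=\sqrt{c_1s}\,(M^{-5/16}+m^{-1/4})$; the cut at the scale $m^{-1/4}$ is the one used by Gin\'e and Zinn \cite{gz84}. The right side is then at most
\[
C\sqrt{ms}\,\big(M^{-1/16}+(M/m)^{1/4}\big).
\]
The sum over the dyadic $M\leq m$ is at most $C\sqrt{ms}$.

(ii) Take $m=N$. We have $\EE\|(\mu-\eta)L^\infty\|_1\leq C/\sqrt N$. Let $\psi$ be the density of $(\mu-\eta)\sum_ML^M$ with respect to $\pi$. By independence and (\ref{slices}),
\[
\EE\,\pi(\psi^2)\leq\frac CN\Big(\sum_MM^{1/4}\Big)^2\leq\frac C{\sqrt N}.
\]
We conclude with the inequality $(|\psi|-\theta)_+\leq\psi^2/\theta$. \qed

\end{document}
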